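\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}

\title{The Maximum Number of Crossings in Arrangements of Orthogonal Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies finite families of circles in which any two circles are disjoint or cross at right angles. Carmesin and Schulz showed that the maximum number of crossing pairs among $n$ such circles lies between $4n-O(\sqrt n)$ and $(4+\frac5{11})n$. We close this gap by proving that the maximum is $4n-\Theta(\sqrt n)$. Consequently, the maximum number of faces is $8n-\Theta(\sqrt n)$. We also improve the second-order term of the known construction. The proof treats the inside of each circle as a hyperbolic plane, in which the circles crossing it become geodesics.
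\end{abstract}

\section{Introduction}

\subsection{Background}
Extremal questions on arrangements of circles go back to Steiner \cite{St}, who found that $n$ circles cut the plane into at most $n^2-n+2$ regions. The situation changes when the intersection angles are prescribed. For packings of discs, the contact graphs are exactly the planar graphs by Koebe's theorem \cite{Ko}. For congruent discs, Harborth \cite{Ha} proved that the maximum number of contacts is $\lfloor 3n-\sqrt{12n-3}\rfloor$. Circle patterns with non-obtuse angles were described by Andreev \cite{An} and Thurston \cite{Th} in terms of hyperbolic polyhedra. In these patterns no disc contains another.

Chaplick, F\"orster, Kryven and Wolff \cite{CFKW} began the study of orthogonal circles which are allowed to be nested. Their intersection graphs are far from planar, and may contain arbitrarily large complete minors. Nevertheless, it is shown in \cite{CFKW} that $n$ orthogonal circles have at most $7n$ crossing pairs and at most $15n+2$ faces. Carmesin and Schulz \cite{CS} proved that the intersection graph is planar in the absence of nesting. In the general case they lowered the bound to $(4+\frac5{11})n$, and they constructed arrangements with $4n-O(\sqrt n)$ crossing pairs. To our knowledge these are the best bounds so far.

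\subsection{Orthogonal circles and the extremal problem}
An \emph{arrangement} $\A$ is a finite set of circles on the Riemann sphere, any two of which are disjoint or cross at right angles. Tangencies are not allowed. By a M\"obius transformation, this is equivalent to the planar setting of \cite{CFKW,CS}. Denote by $e(\A)$ the number of crossing pairs, and by $M(n)$ the maximum of $e(\A)$ over all arrangements of $n$ circles. The bounds of \cite{CS} leave the following problem.

\medskip
\noindent\textbf{Problem.} \emph{What is the asymptotic behaviour of $M(n)$? In particular, can $n$ orthogonal circles have more than $4n$ crossing pairs?}
\medskip

We determine the leading term and the order of the second term.

\begin{theorem}\label{thm:main}
For every $n\ge1$,
\[
4n-\sqrt{28n}-19\ \le\ M(n)\ \le\ 4n-\tfrac14\sqrt n .
\]
\end{theorem}

A \emph{face} of $\A$ is a component of the complement of its circles. Let $F(n)$ be the maximum number of faces of an arrangement of $n$ circles.

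\begin{corollary}\label{cor:faces}
For every $n\ge1$,
\[
8n-2\sqrt{28n}-36\ \le\ F(n)\ \le\ 8n+1-\tfrac14\sqrt n .
\]
\end{corollary}

\begin{remark}
Circles on the sphere bound planes in $\mathbb H^3$. Hence $M(n)$ is also the maximum number of intersecting pairs among $n$ hyperbolic planes that are pairwise orthogonal or ultraparallel.

The arrangements $\mathcal B_{x,a}$ of \cite{CS} have $n=x(a+1)$ circles and $4xa-2a\le 4n-\sqrt{32n}+2$ crossing pairs. So Theorem \ref{thm:main} also improves the lower bound. We do not determine the exact coefficient of $\sqrt n$.
\end{remark}

\subsection{Deficiency and nesting}
Define the \emph{deficiency} of an arrangement by
\[
\delta(\A):=4|\A|-e(\A).
\]
An \emph{orientation} chooses an inside for each circle in a compatible way (Definition \ref{def:or}). The \emph{depth} of a circle is the largest number of circles in a nested chain that ends with it. The upper bound in Theorem \ref{thm:main} is derived from the following estimate and its proof.

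\begin{theorem}\label{thm:depth}
Let $\A$ be a non-empty oriented arrangement with maximal depth $d$ and with $n_1$ circles of depth $1$. Then
\[
\delta(\A)\ge n_1+2(d-1).
\]
\end{theorem}

As in \cite{CS}, we repeatedly delete the circles lying inside a circle $H$ that has only one level of nesting within it. The excess over $4n$ in \cite{CS} comes from deleted circles which cross two of the circles crossing $H$. We assign to each of them a quadrant in the hyperbolic plane bounded by $H$, and we look for a compensation in that quadrant. Sometimes none is found, and we record a debt. We then show that every debt is repaid when the inside of a neighbouring circle is deleted. The term $\sqrt n$ is obtained by applying Theorem \ref{thm:depth} to many orientations of the same arrangement.

\bigskip
\noindent\textbf{Organization.}
In Section \ref{sec:2}, we introduce orientations and the hyperbolic picture inside a circle. In Section \ref{sec:3}, we count the crossings inside one circle. In Section \ref{sec:4}, we delete a whole layer of circles and prove Theorem \ref{thm:depth}. In Section \ref{sec:5}, we prove the upper bound. In Section \ref{sec:6}, we give the construction and deduce Corollary \ref{cor:faces}. Appendix \ref{sec:app} contains the hyperbolic computations.

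\section{Oriented arrangements}\label{sec:2}

\subsection{Orientation and depth}

\begin{definition}\label{def:or}
An \emph{orientation} of $\A$ assigns to each $C\in\A$ one of the two open discs bounded by $C$, called its \emph{inside} $C^+$. We require that the insides of any two disjoint circles are disjoint or nested.

We say that $B$ \emph{lies inside} $C$, or that $C$ \emph{contains} $B$, if $B\subset C^+$. The \emph{depth} of $C$ is the largest $k$ for which there are circles $C_1,\dots,C_k=C$ of $\A$, each containing the next.
\end{definition}

Orientations exist: fix a point on no circle, and take the discs that avoid it. If $B$ lies inside $C$, then $\overline{B^+}\subset C^+$. So containment is a partial order, and depth increases strictly along it.

The next lemma is from \cite{CFKW,CS}.

\begin{lemma}\label{lem:two}
At most two circles of $\A$ cross two given disjoint circles of $\A$.
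\end{lemma}

\begin{proof}
Make the two given circles concentric. The circles orthogonal to both become lines through the centre. Any two such lines meet, so they must be perpendicular.
\end{proof}

The following lemma is proved in \cite{CS} for bounded discs in the plane. We need it for arbitrary orientations, where the insides may cover the sphere.

\begin{lemma}\label{lem:planar}
If no circle of an oriented arrangement contains another, then its intersection graph is planar.
\end{lemma}

\begin{proof}
Here any two circles either cross or have disjoint closed insides. Let $P_A$ be the set of points of $A^+$ that lie in no other closed inside. In the Poincar\'e metric of $A^+$, this set is an intersection of open half-planes, so it is convex.

Suppose that $A$ and $B$ cross. Normalize them to be the coordinate axes, so that $A^+\cap B^+$ is a quadrant. A third circle whose closed inside meets the closed quadrant crosses both $A$ and $B$. Its inside is therefore of the form $\{|z|<r\}$ or $\{|z|>R\}$. There is at most one circle of each form, and their closed insides are disjoint. Hence the points of $A^+\cap B^+$ that lie in no third closed inside form a non-empty annular sector $L_{AB}$. One straight side of this sector borders $P_A$, and the other borders $P_B$.

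The sets $P_A$ and $L_{AB}$ are pairwise disjoint. Place the vertex $A$ in $P_A$, and draw the edge $AB$ through $L_{AB}$, using geodesic segments in $P_A$ and $P_B$. This drawing has no crossings.
\end{proof}

\subsection{The hyperbolic plane inside a circle}
Call $H\in\A$ \emph{admissible} if no circle inside $H$ contains another circle. Fix such an $H$, and give $H^+$ its Poincar\'e metric.

A circle of $\A$ that crosses $H$ is called a \emph{wall}. A wall $\ell$ meets $H^+$ in a geodesic, and its inside meets $H^+$ in an open half-plane. We denote these again by $\ell$ and $\ell^+$.

No three circles of $\A$ pass through one point, since there are no three pairwise perpendicular directions. If two walls cross, their two common points are therefore exchanged by the inversion in $H$. Exactly one of them lies in $H^+$, and we call it a \emph{corner}. Since a hyperbolic triangle cannot have three right angles,
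\begin{equation}\label{eq:three}
\text{no three walls cross pairwise.}
\end{equation}
The \emph{quadrant} of the corner $w$ of two walls $\ell,\ell'$ is
\[
Q_w:=\ell^+\cap(\ell')^+ .
\]

\begin{lemma}\label{lem:corner}
Let $w$ be the corner of the walls $\ell$ and $\ell'$.
\begin{enumerate}
\item[(a)] If $\mu$ is a wall with $w\in\overline{\mu^+}$, then either $\mu\in\{\ell,\ell'\}$, or $\mu$ contains one of $\ell,\ell'$.
\item[(b)] If $z$ is a corner with $w\in\overline{Q_z}$ and $z\in\overline{Q_w}$, then $z=w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $w\in\mu$, then $\mu\in\{\ell,\ell'\}$. Suppose that $w\in\mu^+$. By \eqref{eq:three}, one of $\ell,\ell'$ is disjoint from $\mu$. It has the point $w$ in $\mu^+$, so it lies inside $\mu$.

(b) If $z\ne w$, some wall $\mu$ through $z$ does not pass through $w$. By (a), $\mu$ contains $\ell$ or $\ell'$. Then $z\in\overline{Q_w}\subset\mu^+$, which contradicts $z\in\mu$.
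\end{proof}

Let $X$ be the set of circles inside $H$. They are hyperbolic circles, and any two of them either cross or bound disjoint closed discs. In particular their hyperbolic centres are distinct, and we identify each circle with its centre.

A geodesic is orthogonal to a hyperbolic circle exactly when it passes through the centre. Hence a wall meets the closed disc of $x\in X$ if and only if it passes through $x$. It follows that the circle $x$ lies inside a wall $\ell$ if and only if its centre lies in $\ell^+$.

\begin{definition}
The \emph{centre graph} $G$ has vertex set $X$, and two vertices are joined by a geodesic segment if their circles cross. The \emph{type} $\tau(x)\in\{0,1,2\}$ of a vertex is the number of walls through it.
\end{definition}

\begin{lemma}\label{lem:graph}
The centre graph has the following properties.
\begin{enumerate}
\item[(a)] No edge passes through a third vertex, and two edges meet only in a common endpoint.
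\item[(b)] An edge with an interior point on a wall is contained in that wall. In particular, if $wx$ is an edge and $x\in\ell^+$, then $w\in\overline{\ell^+}$.
\item[(c)] If $z$ is the corner of $\ell$ and $\ell'$, then no edge joins a point of $\ell\setminus\{z\}$ to a point of $\ell'\setminus\{z\}$.
\end{enumerate}
\end{lemma}

Lemma \ref{lem:graph} is proved in Appendix \ref{sec:app}. Part (a) is a hyperbolic version of \cite[Theorem 1]{CS}.

\section{Counting inside one circle}\label{sec:3}

In this section, we estimate the effect of deleting all circles inside an admissible circle $H$. A circle that crosses a member of $X$ either belongs to $X$ or is a wall. Hence
\begin{equation}\label{eq:deltaH}
\delta_H:=\delta(\A)-\delta(\A\setminus X)=4|X|-|E(G)|-\sum_{x\in X}\tau(x).
\end{equation}

\begin{definition}
An edge $wx$ is \emph{outward} at $w$ if $w$ has type $2$ and $x\in Q_w$. A vertex of type $1$ on a wall $\ell$ is \emph{exposed} if $\ell^+$ contains no vertex.
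\end{definition}

\begin{proposition}\label{prop:one}
Let $m_0$ be the number of vertices of type $0$, let $p$ be the number of exposed vertices, and let $c$ be the number of vertices of type $2$ that have an outward edge. If $|X|\ge2$, then
\[
\delta_H\ \ge\ 3+m_0+p-c .
\]
\end{proposition}

\begin{proof}
In this proof we disregard all walls that pass through no vertex. We use the Klein model, so that edges and walls are straight.

\emph{Step 1: completing the graph.}
Add every corner to the vertex set, and add as an edge every segment of a wall between two consecutive vertices. Call the result $\widetilde G$. By Lemma \ref{lem:graph}(a) and (b), it is a plane graph containing $G$. It still satisfies Lemma \ref{lem:graph}(c), because an added edge violating (c) would contradict \eqref{eq:three}.

Suppose that $j$ vertices were added. Each of them lies on two walls, so the sum of the types grows by $2j$. A wall with $a\ge1$ original vertices and $a'$ added vertices carries at most $a-1$ edges of $G$ and exactly $a+a'-1$ edges of $\widetilde G$. So the number of edges grows by at least $2j$.

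Let $\widetilde m$ be the number of vertices of $\widetilde G$, and let $\widetilde m_2$ be the number of corners. The sum of the types in $\widetilde G$ is $\widetilde m-m_0+\widetilde m_2$. By \eqref{eq:deltaH},
\begin{equation}\label{eq:s1}
\delta_H\ \ge\ 4\widetilde m-|E(\widetilde G)|-(\widetilde m-m_0+\widetilde m_2).
\end{equation}

\emph{Step 2: Euler's formula.}
Let $b$ be the number of vertices on the outer face of $\widetilde G$. Let $f$ be the number of bounded faces that are not triangles. A plane straight-line graph extends to a triangulation of its convex hull, so each of these $f$ faces has a straight diagonal. Add one diagonal to each of them, and add a new vertex joined to the $b$ outer vertices. This gives a simple planar graph on $\widetilde m+1\ge3$ vertices. Hence
\begin{equation}\label{eq:s2}
|E(\widetilde G)|+b+f\ \le\ 3\widetilde m-3 .
\end{equation}

\emph{Step 3: a lower bound for $b+f$.}
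Let $u$ be an exposed vertex on the wall $\ell$. Then $\ell^+$ contains no corner. Otherwise, by Lemma \ref{lem:corner}(a), it would contain a whole wall, and hence a vertex of $G$. So $\widetilde G$ avoids $\ell^+$, and $u$ lies on the outer face.

Now let $w$ be one of the $\widetilde m_2-c$ corners without an outward edge. Let $R_w$ be the face of $\widetilde G$ containing the points of $Q_w$ near $w$. If $R_w$ is the outer face, then $w$ is counted by $b$.

Suppose that $R_w$ is bounded. Every point of a wall lies either on $\widetilde G$ or on a ray in the outer face. So $R_w$ meets no wall. Therefore $R_w\subset Q_w$, and its boundary includes two edges at $w$ along the two walls through $w$. By property (c), $R_w$ is not a triangle.

If $R_w=R_z$ is bounded for two such corners, then $w\in\overline{Q_z}$ and $z\in\overline{Q_w}$. Lemma \ref{lem:corner}(b) gives $z=w$. Thus different corners give different bounded faces, and
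\begin{equation}\label{eq:s3}
b+f\ \ge\ p+\widetilde m_2-c .
\end{equation}
The proposition follows from \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3}.
\end{proof}

\section{Deleting the deepest layer}\label{sec:4}

In this section, we prove Theorem \ref{thm:depth}. Let $\A$ be an oriented arrangement of maximal depth $d\ge2$. Call the circles of depth $d$ \emph{new} and all other circles \emph{old}. A new circle contains no circle. A circle is new if and only if it lies inside a circle of depth $d-1$.

No circle of depth $d-1$ contains another one. By Lemma \ref{lem:planar}, we can list these circles as $H_1,\dots,H_t$ so that
\begin{equation}\label{eq:order}
\text{each }H_i\text{ crosses at most five circles }H_j\text{ with }j>i .
\end{equation}
Put $\A_0:=\A$. At \emph{step} $i$, delete from $\A_{i-1}$ the set $X_i$ of its circles inside $H_i$, and call the result $\A_i$. Then $\A_t$ is the set of old circles. Step $i$ is called \emph{effective} if $X_i\neq\varnothing$.

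The circle $H_i$ is admissible in $\A_{i-1}$. The walls, vertices and types \emph{of step $i$} refer to $H_i$ and $\A_{i-1}$. Depths are always measured in $\A$.

\begin{proposition}\label{prop:layer}
If there are $N$ effective steps, then $\delta(\A)\ge\delta(\A_t)+2N$.
\end{proposition}

The proposition will be deduced from Lemmas \ref{lem:step} and \ref{lem:repay} below.

\subsection{Debts and credits}
A wall is called \emph{special} if its depth is at most $d-2$.

\begin{lemma}\label{lem:special}
Each step has at most two special walls.
\end{lemma}

\begin{proof}
If $d=2$, there are none. Otherwise $H_i$ lies inside a circle $H'$ of depth $d-2$. A wall of step $i$ that does not cross $H'$ lies inside $H'$, so its depth is at least $d-1$. Hence every special wall crosses both $H_i$ and $H'$, and Lemma \ref{lem:two} applies.
\end{proof}

In a given step, call a vertex $w$ \emph{active} if it has type $2$, it has an outward edge, and its two walls are not both special. For each active vertex, fix one outward edge $w\,x(w)$.

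\begin{lemma}\label{lem:active}
Every wall through $x(w)$ is new, and it lies inside both walls through $w$. The map $w\mapsto x(w)$ is injective.
\end{lemma}

\begin{proof}
Let $\ell,\ell'$ be the walls through $w$, and let $\lambda$ be a wall through $x=x(w)$. Since $x\in Q_w$, we have $\lambda\ne\ell,\ell'$. If $\lambda$ crossed $\ell$, their corner would differ from both $w$ and $x$. The edge $wx$ would then contradict Lemma \ref{lem:graph}(c). So $\lambda$ is disjoint from $\ell$, and it lies inside $\ell$ because $x\in\ell^+$. The same holds for $\ell'$. One of $\ell,\ell'$ has depth at least $d-1$, so $\lambda$ is new.

If $x(w)=x(z)$, then Lemma \ref{lem:graph}(b) gives $w\in\overline{Q_z}$ and $z\in\overline{Q_w}$. Hence $w=z$ by Lemma \ref{lem:corner}(b).
\end{proof}

\begin{definition}
A \emph{debt} of step $i$ is an active vertex $w$ for which $x(w)$ has type $2$. A \emph{credit} of step $j$ is a vertex of type $1$ whose wall is $H_i$ for some $i<j$. Denote by $\beta_i$ and $\gamma_i$ the numbers of debts and credits of step $i$.
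\end{definition}

\begin{lemma}\label{lem:step}
If step $i$ is effective, then
\[
\delta(\A_{i-1})-\delta(\A_i)\ \ge\ 2+\gamma_i-\beta_i .
\]
\end{lemma}

\begin{proof}
If $X_i=\{x\}$, the left-hand side is $4-\tau(x)$. This is at least $2$, and it equals $3$ if $x$ is a credit.

Suppose that $|X_i|\ge2$, and use the notation of Proposition \ref{prop:one}. Let $p'$ be the number of vertices of type $1$ whose wall is new. These vertices are exposed, since a new circle contains no circle. Credits are also exposed, since the circles inside their walls have already been deleted. The wall of a credit is old, so
\[
p\ge p'+\gamma_i .
\]
By Lemma \ref{lem:special}, at most one vertex lies on two special walls. Sort the active vertices by the type of $x(w)$. Lemma \ref{lem:active} then gives
\[
c\le 1+m_0+p'+\beta_i .
\]
Now apply Proposition \ref{prop:one}.
\end{proof}

\subsection{Repayment of debts}

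\begin{lemma}\label{lem:repay}
We have $\sum_i\beta_i\le\sum_i\gamma_i$.
\end{lemma}

\begin{proof}
Let $w$ be a debt of step $i$. Let $\ell,\ell'$ be the walls through $w$, and let $\lambda,\lambda'$ be the walls through $x=x(w)$. By Lemma \ref{lem:active}, the circles $\lambda$ and $\lambda'$ are new and lie inside both $\ell$ and $\ell'$. They survive step $i$, because they cross $H_i$. Let $j>i$ be the first step at which one of them is deleted.

\medskip
\textbf{Claim 1.} \emph{The circle $H_j$ is $\ell$ or $\ell'$.}

The disc $H_j^+$ contains $\lambda$ or $\lambda'$, so it meets $H_i$. Since $H_i$ and $H_j$ have the same depth, $H_i$ does not lie inside $H_j$. Hence $H_j$ crosses $H_i$, and it is a wall of step $i$.

We have $x\in H_j^+$, so $w\in\overline{H_j^+}$ by Lemma \ref{lem:graph}(b). If $H_j\notin\{\ell,\ell'\}$, then $H_j$ contains $\ell$ or $\ell'$ by Lemma \ref{lem:corner}(a). That circle would be new, although it contains $\lambda$. This proves Claim 1.

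\medskip
We may assume that $H_j=\ell$. Then both $\lambda$ and $\lambda'$ are vertices of step $j$, and both lie on the wall $H_i$ of that step.

\medskip
\textbf{Claim 2.} \emph{At least one of $\lambda,\lambda'$ has type $1$ at step $j$.}

Suppose that at step $j$ the vertex $\lambda$ lies on a second wall $\mu$, and $\lambda'$ lies on a second wall $\mu'$. Two walls through a common point cross. So $\mu$ crosses $H_i$, $\ell$ and $\lambda$, while $\mu'$ crosses $H_i$, $\ell$ and $\lambda'$. Both circles belong to $\A_{j-1}\subset\A_{i-1}$. Hence they are walls of step $i$, and we return to the plane $H_i^+$.

By \eqref{eq:three}, $\mu$ does not cross $\lambda'$, and $\mu'$ does not cross $\lambda$. In particular $\mu\ne\mu'$. Neither of them is $\ell'$, which is disjoint from $\lambda$ and $\lambda'$. Thus $\ell',\mu,\mu'$ are three distinct perpendiculars to $\ell$, and they are pairwise disjoint.

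Both $\mu$ and $\mu'$ meet $(\ell')^+$, so they lie on the same side of $\ell'$. By symmetry, we may assume that $\mu$ separates $\ell'$ from $\mu'$. Since $\lambda'$ crosses $\mu'$ but not $\mu$, the wall $\mu$ also separates $\ell'$ from $\lambda'$. But the edge $wx$ joins $w\in\ell'$ to $x\in\lambda'$. This contradicts Lemma \ref{lem:graph}(b) and proves Claim 2.

\medskip
So one of $\lambda,\lambda'$ is a credit of step $j$, with wall $H_i$. Assign this credit to the debt $w$.

It remains to check that the assignment is injective. A credit determines $i$, since it lies on only one wall. Suppose that two debts $w,z$ of step $i$ are assigned the same circle $\lambda$. Then $x(w)$ and $x(z)$ both lie on the geodesic $\lambda$, which is contained in $Q_w\cap Q_z$. By Lemma \ref{lem:graph}(b), we have $w\in\overline{Q_z}$ and $z\in\overline{Q_w}$. Hence $w=z$ by Lemma \ref{lem:corner}(b).
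\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:layer}]
A step that is not effective changes nothing and has no debts or credits. Sum the inequality of Lemma \ref{lem:step} over the effective steps, and apply Lemma \ref{lem:repay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Deleting the deepest layer does not change the depths of the remaining circles. So we can apply Proposition \ref{prop:layer} to the layers of depth $d,d-1,\dots,2$ in turn. The $n_1$ remaining circles have at most $3n_1$ crossing pairs by Lemma \ref{lem:planar}, so their deficiency is at least $n_1$. If $N_{\mathrm{tot}}$ is the total number of effective steps, we obtain
\begin{equation}\label{eq:total}
\delta(\A)\ \ge\ n_1+2N_{\mathrm{tot}} .
\end{equation}
Each layer has at least one effective step, so $N_{\mathrm{tot}}\ge d-1$.
\end{proof}

\section{The upper bound}\label{sec:5}

In this section, we show that the deficiency also controls the number of circles deleted in a single step. Fix an oriented arrangement $\A$ of $n\ge1$ circles, and write $\delta=\delta(\A)$. By Theorem \ref{thm:depth}, we have $\delta\ge1$. For $C\in\A$, let $S(C)$ be the set of circles of $\A$ that contain $C$.

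\begin{lemma}\label{lem:class}
For every $C_0\in\A$, at most $\delta$ circles $C$ satisfy $S(C)=S(C_0)$.
\end{lemma}

\begin{proof}
Put $S=S(C_0)$. Replace the inside of each circle of $S$ by its other disc. We check that this is again an orientation. Let $A$ and $B$ be disjoint circles with $A\in S$.

If $B\in S$, then $A^+$ and $B^+$ both contain $C_0$. So they are nested, and the complementary discs are nested as well.

If $B\notin S$, then $A^+\not\subset B^+$. So $B^+$ is either contained in $A^+$ or disjoint from it. Accordingly, $B^+$ is either disjoint from the new inside of $A$ or contained in it.

In the new orientation, a circle $C$ with $S(C)=S$ lies inside no circle, so it has depth $1$. The deficiency does not depend on the orientation. The lemma now follows from Theorem \ref{thm:depth}.
\end{proof}

\begin{lemma}\label{lem:size}
Each step in the proof of Theorem \ref{thm:depth} deletes at most $29\delta$ circles.
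\end{lemma}

\begin{proof}
Consider step $i$ in some layer, and let $C\in X_i$. The members of $S(C)$ have smaller depth than $C$, so they are still present. They are $H_i$, the circles containing $H_i$, and some of the walls of step $i$.

A wall that contains a member of $X_i$ is old, and it is not one of $H_1,\dots,H_{i-1}$. So it is either special or equal to some $H_j$ with $j>i$. By Lemma \ref{lem:special} and \eqref{eq:order}, there are at most seven such walls.

The set $S(C)$ is determined by which of these seven half-planes contain the centre of $C$. If the centre lies on one or two of the walls, we move it slightly to their outer side, which does not change the answer. Seven geodesics cut the plane into at most $1+7+\binom72=29$ regions. Hence $S(C)$ takes at most $29$ values on $X_i$, and Lemma \ref{lem:class} applies.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
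By \eqref{eq:total}, we have $n_1\le\delta$ and $N_{\mathrm{tot}}\le\delta/2$. Lemma \ref{lem:size} gives
\[
n\ \le\ n_1+29\,\delta\,N_{\mathrm{tot}}\ \le\ \delta+\tfrac{29}{2}\delta^2\ \le\ 16\delta^2 .
\]
Thus $e(\A)=4n-\delta\le 4n-\frac14\sqrt n$.
\end{proof}

\section{The lower bound}\label{sec:6}

The construction in \cite{CS} consists of closed rings of circles, each ring being crossed by one of a family of concentric circles. We use the same local pattern, but keep only a hexagonal piece of it. This leaves room for two lines that cross all the concentric circles.

Let
\[
\Lambda:=\{(\sqrt3\,k,\,s)\ :\ k,s\in\mathbb Z,\ k\equiv s \bmod 2\}
\]
be the triangular lattice with minimal distance $2$. For a finite set $P\subset\Lambda$, let $E(P)$ be the number of pairs in $P$ at distance $2$.

\begin{lemma}\label{lem:patch}
Let $P\subset\Lambda$ be finite, with $|k|\le q$ for all its points. Then there is an arrangement of $|P|+2q+3$ circles with deficiency $3|P|-E(P)+4q+9$.
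\end{lemma}

\begin{proof}
For small $\varphi>0$, define $\rho>1$ by
\[
\rho+\rho^{-1}=\frac{2\cos\varphi}{\cos2\varphi},
\]
so that $\rho=1+\sqrt3\,\varphi+O(\varphi^2)$. Take the following circles:
\begin{itemize}
\item for each point $(\sqrt3k,s)\in P$, the circle $C_{k,s}$ with centre $\rho^ke^{i(\pi/4+s\varphi)}$ and radius $\sqrt2\,\rho^k\sin\varphi$;
\item for each $k$ with $|k|\le q$, the circle $K_k=\{|z|=\rho^k\sqrt{\cos2\varphi}\}$;
\item the two coordinate axes.
\end{itemize}
Two circles are orthogonal when the squared distance between their centres is the sum of their squared radii. We have
\[
|e^{2i\varphi}-1|^2=4\sin^2\varphi,\qquad
|\rho e^{i\varphi}-1|^2=2(1+\rho^2)\sin^2\varphi,\qquad
1=\cos2\varphi+2\sin^2\varphi .
\]
These identities show that $C_{k,s}$ is orthogonal to $C_{k,s\pm2}$, to $C_{k\pm1,s\pm1}$, and to $K_k$. The axes are orthogonal to each other and to every $K_k$.

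To see that all other pairs are disjoint, rotate by $-\pi/4$, rescale by $1/\varphi$ about the point $1$, and let $\varphi\to0$. The circle $C_{k,s}$ tends to the circle of radius $\sqrt2$ about $(\sqrt3k,s)$. The circle $K_k$ tends to the vertical line through $(\sqrt3k,0)$. The axes leave every bounded set. Lattice points that are not neighbours are at distance at least $2\sqrt3>2\sqrt2$, and distinct vertical lines of the lattice are at distance at least $\sqrt3>\sqrt2$. So for small $\varphi$ there are no further intersections.

The arrangement therefore has $E(P)+|P|+2(2q+1)+1$ crossing pairs, which gives the stated deficiency.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
The bound is trivial for $n\le4$, so let $n\ge5$. For $q\ge1$, let $P_q\subset\Lambda$ be the hexagon
\[
|k|\le q,\qquad |s-k|\le4q,\qquad |s+k|\le4q .
\]
It has $4q+1-|k|$ points for each value of $k$, so $|P_q|=7q^2+5q+1$. It meets at most $(2q+1)+2(4q+1)=10q+3$ lattice lines of the three principal directions.

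Suppose that $P\subset P_q$ contains all lattice points of its convex hull. Each principal line meets $P$ in consecutive points. Hence $3|P|-E(P)$ is the number of principal lines meeting $P$, which is at most $10q+3$. By deleting extreme points one at a time, we obtain such sets $P$ of every size from $|P_q|$ down to $0$. Lemma \ref{lem:patch} now yields
\[
M(n)\ge 4n-(14q+12)\qquad\text{whenever}\quad 2q+3\le n\le 7q^2+7q+4 .
\]

Choose the least $q\ge1$ with $n\le7q^2+7q+4$. Then $n>7q^2-7q+4$. This implies $n\ge2q+3$ and $28n>(14q-7)^2$. Hence $14q+12<\sqrt{28n}+19$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:faces}]
Let $\kappa$ be the number of components of the union of the circles of $\A$. There are $2e(\A)$ crossing points, each of degree $4$. By Euler's formula, $\A$ has $2e(\A)+1+\kappa$ faces. Since $\kappa\ge1$, the lower bound follows from Theorem \ref{thm:main}.

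The deficiency is additive over components, and each component has deficiency at least $1$. So $\kappa\le\delta(\A)$, and the number of faces is at most $8n+1-\delta(\A)$. Theorem \ref{thm:main} gives the upper bound.
\end{proof}

\appendix
\section{Hyperbolic calculations}\label{sec:app}

We prove Lemma \ref{lem:graph} in this appendix. Let $r_u$ be the hyperbolic radius of the circle $u\in X$. By the hyperbolic Pythagorean theorem, two circles $u,v$ are orthogonal exactly when $\cosh d(u,v)=\cosh r_u\cosh r_v$. If their closed discs are disjoint, then $d(u,v)>r_u+r_v$. Hence, for distinct $u,v\in X$,
\begin{equation}\label{eq:cosh}
\cosh d(u,v)\ge\cosh r_u\cosh r_v,
\end{equation}
with equality if and only if $uv$ is an edge.

\begin{proof}[Proof of Lemma \ref{lem:graph}]
(a) Use the hyperboloid model, with the bilinear form normalized by $[x,y]=\cosh d(x,y)$. Put $\hat u:=u/\cosh r_u$. Then $[\hat u,\hat u]<1$. By \eqref{eq:cosh}, we have $[\hat u,\hat v]\ge1$ for $u\ne v$, with equality for edges.

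A point $x$ of an edge $uv$ can be written as $x=a\hat u+b\hat v$ with $a,b\ge0$. Then
\[
1=[x,x]=a^2[\hat u,\hat u]+2ab+b^2[\hat v,\hat v]<(a+b)^2,
\]
so $a+b>1$. Suppose that $x$ is a third vertex $u'$, or that it lies on an edge $u'v'$ with $u',v'\notin\{u,v\}$. In the same way, $x=a'\hat u'+b'\hat v'$ with $a',b'\ge0$ and $a'+b'>1$, where the second term is absent in the first case. Pairing the two expressions for $x$ gives
\[
1=[x,x]\ge(a+b)(a'+b')>1,
\]
a contradiction. Finally, if two edges with a common endpoint overlapped, one of them would pass through a third vertex.

(b) The edge $uv$ is covered by the closed discs of $u$ and $v$. Suppose that an interior point of the edge lies on a wall $\ell$. Then $\ell$ meets one of the two discs, so it passes through $u$ or $v$. Thus $\ell$ has two points in common with the edge, and so contains it.

(c) Let $u\in\ell\setminus\{z\}$ and $v\in\ell'\setminus\{z\}$ be vertices. Since $u\notin\ell'$, the closed disc of $u$ misses $\ell'$, and so $d(u,z)>r_u$. Similarly $d(v,z)>r_v$. The triangle $uzv$ has a right angle at $z$. Therefore
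\[
\cosh d(u,v)=\cosh d(u,z)\cosh d(v,z)>\cosh r_u\cosh r_v ,
\]
and $uv$ is not an edge.
\end{proof}

\end{document}
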